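\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

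\title{Exact twisting formulas for the perturbed Alexander invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boninger showed that the coefficients of the perturbed Alexander invariant $\rho_1$ grow asymptotically linearly when coherently oriented strands of a knot are twisted. We describe how $\rho_1$ depends on the number $t$ of full twists, for every integer $t$ and for strands of any orientation. If the winding number is nonzero, we find the growth rate in closed form, in terms of the Alexander polynomial and the Thurston norm. We also prove that the $k$th polynomial in the large color expansion of the colored Jones polynomial has a $k$th order growth rate, equal to the $k$th power of that of $\rho_1$. If the winding number is zero, the $k$th invariant is a polynomial in $t$ of degree at most $3k$.
\end{abstract}

\maketitle
\tableofcontents

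\section{Introduction}

Suppose a disk $U\subset S^3$ meets an oriented knot $K$ transversely in $n\geq 1$ points. For $t\in\Z$, adding $t$ right-handed full twists to the strands through $U$ produces a knot $K_t$. We orient the link $L=K\cup\partial U$ so that its linking number $\ell$ is non-negative, and call $\ell$ the \emph{winding number} of the family $\{K_t\}$. The family is \emph{coherently oriented} if $\ell=n$.

Our subject is the behavior on such families of the \emph{perturbed Alexander invariant} $\rho_1\in\Z[T^{\pm1}]$ of Bar-Natan and van der Veen \cite{BV21,BV22}. For coherently oriented families with $n\geq2$, Boninger \cite[Theorem 1.1]{Bon} proved that the successive differences of the sequence $T^{tn(n-1)}\rho_1(K_t)$ converge to a rational function, whose value at $T=1$ is $\pm(n-1)/2n$. He gave a procedure for computing this limit from a diagram, and asked what happens without coherence \cite[Problem 1.6]{Bon}. We answer this question, identify the limit, and replace the asymptotic statement by an identity valid for all $t$.

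Assume first that $\ell>0$. Let $\Delta_L(T,Y)$ be the symmetrized Alexander polynomial of $L$, with $\Delta_L(1,1)=\ell$ and with $Y$ the variable of $\partial U$. Put
$$
\Psi(T,Y)=\frac{T^{1/2}-T^{-1/2}}{T^{\ell/2}-T^{-\ell/2}}\,\Delta_L(T,Y),
$$
so that $\Delta_{K_t}(T)=\Psi(T,T^{\ell t})$. Let $\nu\leq n-1$ be the Thurston norm of the class of the punctured disk $U$ in the exterior of $L$. Primes denote the derivative $Y\partial_Y$, and limits are taken in the $T$-adic topology, as in \cite{Bon}.

\begin{thm}\label{thm:main}
Let $\{K_t\}$ be any family with $\ell>0$. There is a Laurent polynomial $B\in\Q(T)[Y^{\pm1}]$, with exponents of $Y$ in $[-\nu,\nu]$, such that for all $t\in\Z$,
\begin{equation}\label{eq:main}
\rho_1(K_t)=\Big[\,t\Big(\Psi\Psi''-2(\Psi')^2-\frac{\ell^2-1}{4}\Psi^2\Big)+B\,\Big]_{Y=T^{\ell t}}.
\end{equation}
The sequence $d_t=T^{\ell\nu t}\big(T^{\ell\nu}\rho_1(K_{t+1})-\rho_1(K_t)\big)$ converges, and
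\begin{equation}\label{eq:rate}
\lim_{t\to\infty}d_t=-\frac{\nu^2+\ell^2-1}{4}\,\Delta_\infty^2,
\qquad\text{where }\ \Delta_\infty=\lim_{t\to\infty}T^{\ell\nu t/2}\Delta_{K_t}.
\end{equation}
\end{thm}

In a coherently oriented family $\ell=n$ and $\nu=n-1$. Then $d_t$ is exactly Boninger's sequence, and its limit is
$$
-\binom n2\,\Delta_\infty^2 .
$$
In this case $\Delta_\infty(1)=1/n$, so we recover his theorem and see that the sign in it is always negative. In general the limit \eqref{eq:rate} is nonzero exactly when the Alexander and Thurston norms of the punctured disk agree. This holds, for instance, whenever $L$ is alternating. Remark \ref{rmk:degenerate} describes the remaining families.

By interpolation, $\Delta_L$ and any $2\nu+1$ of the polynomials $\rho_1(K_t)$ determine all the others. For the torus knots $K_t=\mathbf T(2,2t+1)$ we have $\nu=1$ and $\Delta_L=(TY)^{1/2}+(TY)^{-1/2}$. The two unknots $K_{-1},K_0$ and the trefoil $K_1$ then give
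$$
\rho_1(\mathbf T(2,2t+1))=\frac{T}{(1+T)^2}\Big(\frac{T^{2t}-T^{-2t}}{T-T^{-1}}-t\,(T^{2t+1}+T^{-2t-1})\Big).
$$
This agrees with the values for $t=2,3$ and the growth rate $-1/(1+T)^2$ found in \cite{Bon}; compare also Rozansky's torus knot formulas \cite{Roz97}.

The invariant $\rho_1$ is the first of the Laurent polynomials $\rho_k$ in Rozansky's large color expansion $\sum_k h^k\rho_k/\Delta^{2k+1}$ of the colored Jones polynomial, which we recall in Section \ref{sec:lce}. Theorem \ref{thm:main} extends to all of them.

\begin{thm}\label{thm:higher}
Suppose $\ell>0$ and $k\geq1$. There are $B_{k,0},\dots,B_{k,k}\in\Q(T)[Y^{\pm1}]$, with exponents of $Y$ in $[-k\nu,k\nu]$, such that
$$
\rho_k(K_t)=\sum_{j=0}^k t^jB_{k,j}(T,T^{\ell t})\qquad\text{for all }t\in\Z,
$$
and
$$
B_{k,k}=\frac{(-1)^k}{k!}\,\Psi^{2k+1}\Big((Y\partial_Y)^2+\frac{\ell^2-1}{4}\Big)^k\frac1\Psi .
$$
As $t\to\infty$, the $k$th forward difference of the sequence $T^{k\ell\nu t}\rho_k(K_t)$ converges to the $k$th power of the limit \eqref{eq:rate}.
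\end{thm}

When the winding number vanishes, the growth need not be linear.

\begin{thm}\label{thm:zero}
Suppose $\ell=0$. Then $\rho_k(K_t)$ is a polynomial in $t$ of degree at most $3k$, with coefficients in $\Q[T^{\pm1}]$. If $n=2$, the coefficient of $t^3$ in $\rho_1(K_t)$ is
$$
\tfrac13\,(\Delta_{K_1}-\Delta_{K_0})^2 .
$$
\end{thm}

Thus $\rho_1$ grows cubically on the twist knots. For general $n$ the cubic coefficient is given by \eqref{eq:cubic} below. Together these theorems extend \cite[Corollary 1.3]{Bon} to all families and all orders.

\begin{cor}\label{cor:distinct}
Let $\{K_t\}$ be any family and let $k\geq1$. Either $\rho_k(K_t)$ is independent of $t\in\Z$, or there is a $t_0$ such that the polynomials $\rho_k(K_t)$, $t\geq t_0$, are pairwise distinct. The second alternative holds if $\ell\geq2$, and also if $\ell=1$ and $\Delta_{K_t}$ depends on $t$.
\end{cor}

\subsection{Full twists and the Casimir element}

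The proof in \cite{Bon} uses the Burau matrices of powers of the full twist, and needs the twist region to be a braid. We instead regard the full twist as a function of the quantum Casimir element. For the Jones polynomial, diagonalizing the full twist is a standard technique \cite{Yok,CK}. In the large color limit the Casimir element lives in a Weyl algebra, whatever the orientations of the strands. When $\ell>0$, we show that a single conjugation turns it into a function of a quadratic element, to all orders at once. We then evaluate by the method of perturbed Gaussians, due to Rozansky \cite{Roz98} and to Bar-Natan and van der Veen \cite{BV21}.

The outcome is that twisting acts by a heat operator (Proposition \ref{prop:heat}). We do not claim the shape of that formula as new. It is what one expects from Rozansky's surgery formula for his $U(1)$-reducible connection invariant \cite{RozU}, and it is the perturbative counterpart of Park's partial surgery formula for the Gukov--Manolescu series \cite{Par}. See also the recent work of Passaro and San Mart\'in Su\'arez \cite{PS}, who study that series for links admitting a convergent state sum and relate it conjecturally to fibered faces of the Thurston norm ball. Our derivation does not use these papers.

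The heat operator alone does not give a growth rate, because the terms of lower order in $t$ could involve more extreme powers of $Y$. We control these terms by the Thurston norm, using a genus bound for every $\rho_k$ (Proposition \ref{prop:genus}). The case $\ell=0$ needs a separate argument, which applies even when $\Delta_L=0$. The number $3k$ appearing there is natural from the viewpoint of \cite{GK}, being the number of edges of a trivalent graph with $k+1$ loops.

\subsection{Further discussion}

Bar-Natan and van der Veen have defined a two-variable invariant $\theta$ \cite{BV25}, which determines $\rho_1$ by a theorem of Murugesan \cite{Mur}. Our method is specific to $\mathfrak{sl}_2$ and does not apply to $\theta$.

\begin{prob}
Find the analogue of \eqref{eq:main} for $\theta$.
\end{prob}

\begin{prob}
For which links $L$ is the bound $k\nu$ of Theorem \ref{thm:higher} attained for some $k$?
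\end{prob}

\subsection{Outline}

Section \ref{sec:background} fixes conventions. In Section \ref{sec:walks} we express the $\rho_k$ through random walks and prove the genus bound, and in Section \ref{sec:twist} we construct the twist operator. Theorems \ref{thm:main} and \ref{thm:higher} are proved in Section \ref{sec:nonzero}, and Theorem \ref{thm:zero} and Corollary \ref{cor:distinct} in Section \ref{sec:zero}. An algebraic lemma is postponed to Section \ref{sec:lemma}.

\section{Background and conventions}\label{sec:background}

\subsection{The invariant $\rho_1$}\label{sec:rho}

Draw $K$ as a long knot diagram $D$ which is \emph{upright}, meaning that it points upward at its ends and at every crossing. The crossings cut $D$ into \emph{strands}. Let $\varphi_e$ be the counterclockwise turning number of the strand $e$, let $\varphi=\sum\varphi_e$, and let $w$ be the writhe. A crossing $c$ has a sign $\sigma$, incoming over- and under-strands $i$ and $j$, and outgoing over- and under-strands $i^+$ and $j^+$. The \emph{transition matrix} $A$ has entries
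$$
A_{i,i^+}=T^\sigma,\qquad A_{i,j^+}=1-T^\sigma,\qquad A_{j,j^+}=1
$$
for each crossing, and zeros elsewhere. Write $G=(g_{ef})=(I-A)^{-1}$. Following \cite{BV22}, we have $\Delta_K=T^{-(\varphi+w)/2}\det(I-A)$ and
\begin{equation}\label{eq:rho}
\rho_1(K)=\Delta_K^2\Big(\sum_cR_1(c)-\sum_e\varphi_e\big(g_{ee}-\tfrac12\big)\Big),
\end{equation}
where
$$
R_1(c)=\sigma\big(g_{ji}(g_{j^+,j}+g_{j,j^+}-g_{ij})-g_{ii}(g_{j,j^+}-1)-\tfrac12\big).
$$

\subsection{The large color expansion}\label{sec:lce}

Throughout the paper,
$$
q=e^h,\qquad v=q^{-1/2},\qquad T=e^x,\qquad Y=e^y,\qquad [m]=\frac{v^m-v^{-m}}{v-v^{-1}} .
$$
Let $J_\alpha(K)$ be the colored Jones polynomial for the $\alpha$-dimensional representation. It is normalized to be $1$ on the unknot, and $J_2$ of the right-handed trefoil is $q+q^3-q^4$.

\begin{thm}[Rozansky \cite{Roz98}]\label{thm:roz}
There are $\rho_k(K)\in\Q[T^{\pm1}]$, invariant under $T\mapsto T^{-1}$ and with $\rho_0=1$, such that
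$$
J(K)=\sum_{k\geq0}h^k\frac{\rho_k(K)}{\Delta_K^{2k+1}}\in\Q[[x,h]]
$$
specializes to $J_\alpha(K)$ at $x=\alpha h$, for every integer $\alpha\geq1$.
\end{thm}

Rozansky expands in $q-1$, but re-expanding in $h$ preserves the form of the series. An element of $\Q[[x,h]]$ is determined by its specializations at $x=\alpha h$, so the $\rho_k$ are unique. Proposition \ref{prop:same} confirms that the two meanings of $\rho_1$ agree.

To compute $J(K)$, let $W=\Q\langle z,\partial\rangle$ be the Weyl algebra acting on $\Q[z]$, and let $N=z\partial$. For $X\in W$, let $\langle X\rangle$ be the constant term of $X\cdot1$. In $W[[x,h]]$ put
\begin{gather*}
\sE=\frac{[N+1]}{N+1}\,\partial,\qquad \sK=T^{-1/2}q^{N+1/2},\\
\sF=z\big(T^{-1/2}q^{(N+1)/2}-T^{1/2}q^{-(N+1)/2}\big).
\end{gather*}
Then $\sK\sE=v^2\sE\sK$, $\sK\sF=v^{-2}\sF\sK$ and $[\sE,\sF]=\sK-\sK^{-1}$. These are the relations of quantum $\mathfrak{sl}_2$, with the usual generator $F$ multiplied by $v-v^{-1}$, and $\Q[z]$ is the large color module. At $x=\alpha h$, the span $V_\alpha$ of $1,\dots,z^{\alpha-1}$ is invariant and is the $\alpha$-dimensional representation.

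We use the standard ribbon structure \cite[Chapter 4]{Oht02}. The element $\sK$ is grouplike, the coproducts of $\sE$ and $\sF$ are $\sE\otimes\sK+1\otimes\sE$ and $\sF\otimes1+\sK^{-1}\otimes\sF$, and their antipodes are $-\sE\sK^{-1}$ and $-\sK\sF$. A positive framing twist acts on $V_\alpha$ by $q^{-(\alpha^2-1)/4}$. The $R$-matrix divided by this scalar is
$$
\sR=(T/q)^{(N_1+N_2+1)/2}\,q^{-N_1N_2}\sum_{r\geq0}\frac{v^{r(r-1)/2}}{[r]!}\,\sE^r\otimes\sF^r .
$$
The sum converges because $\sF$ lies in the ideal $(x,h)$.

Now place $\sR^\sigma$ at each crossing of $D$, with its first factor on the over-strand. Each local extremum carries $1$ or $\sK^{\pm1}$ according to its type, for a total of $\sK^{-\varphi_e}$ on the strand $e$. Multiply these \emph{beads} from right to left while traveling along $D$, and apply $\langle\,\cdot\,\rangle$. At $x=\alpha h$ this is the Reshetikhin--Turaev construction of $J_\alpha(K)$ \cite{RT,Oht02}, so the result is $J(K)$.

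\subsection{The Alexander polynomial and genus of twisted knots}

Suppose $\ell>0$. The Torres formulas \cite{Tor} give
\begin{equation}\label{eq:torres}
\Delta_{K_t}(T)=\Psi(T,T^{\ell t}),\qquad \Psi(1,Y)=\frac1\ell\cdot\frac{Y^{\ell/2}-Y^{-\ell/2}}{Y^{1/2}-Y^{-1/2}} .
\end{equation}
Let $\delta$ be the breadth of $\Psi$ in $Y$, which is the Alexander norm of the punctured disk. By \eqref{eq:torres} and McMullen's inequality \cite{McM},
$$
\ell-1\leq\delta\leq\nu\leq n-1 .
$$
Hence $\Delta_\infty$ exists and is the coefficient of $Y^{-\nu/2}$ in $\Psi$. It is nonzero exactly when $\delta=\nu$. This equality holds for coherently oriented families, and for alternating $L$ by \cite{OS}.

We also need the easy half of a result on genus growth from \cite{BT,BM}.

\begin{lemma}\label{lem:growth}
If $\ell>0$, then $2g(K_t)\leq\ell\nu t+O(1)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $\mu_K^*,\mu_U^*\in H^1(S^3-L)$ be dual to the meridians, so that $\|\mu_U^*\|=\nu$. The exterior of $K_t$ is a Dehn filling of that of $L$, and the generator of its first cohomology restricts to $\mu_K^*+\ell t\mu_U^*$. A norm-minimizing surface for this class can be taken to meet the filled torus in curves of the filling slope. Capping these off gives $2g(K_t)-1\leq\|\mu_K^*\|+\ell\nu t$.
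\end{proof}

\section{Random walks and the large color expansion}\label{sec:walks}

\subsection{Perturbed Gaussians}\label{sec:pg}

This subsection adapts the method of \cite{Roz98,BV21}; related state sums appear in \cite{LW,HL}. Let $\KK=\Q(T^{1/2})\subset\Q((x))$. For a $\Q$-algebra $\mathcal X$ we compute in the ring $\mathcal X[[x,y,s]][x^{-1}][[h]]$, where $s$ is an auxiliary variable, and we extend linear maps coefficientwise.

Mark $m$ \emph{sites} on an oriented line, numbered in order. Write $i$ and $i^+$ for the strands entering and leaving the $i$th site. Define a functional on $W^{\otimes m}$ by $\langle X_1\otimes\dots\otimes X_m\rangle=\langle X_m\cdots X_1\rangle$. For an $m\times m$ matrix $S$, let
$$
\Gamma(S)=\;:\!\exp\Big(\sum_{i,j}(S-I)_{ij}\,z_j\partial_i\Big)\!:\,,
$$
where the colons place every $z$ to the left of every $\partial$. By Taylor's theorem, $\Gamma(S)$ acts on polynomials by substituting $\sum_jS_{ij}z_j$ for $z_i$. The transition matrix of $S$ has entries $A_{i,j^+}=S_{ij}$ and zeros elsewhere, and again $G=(I-A)^{-1}$.

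\begin{defn}
Suppose the entries of $S-I$ lie in the maximal ideal of $\Q[[x,y,s]]$. A \emph{perturbed Gaussian} with matrix $S$ is a series $\sum_kh^k(\mathcal D_k\Gamma)(S)$, where $\mathcal D_0=1$ and $\mathcal D_k$ is a polynomial over $\KK$ of degree at most $2k$ in the derivatives $\partial/\partial S_{ij}$.
\end{defn}

A tensor product of perturbed Gaussians on disjoint sets of sites is again a perturbed Gaussian.

\begin{lemma}\label{lem:wick}
We have $\langle\Gamma(S)\rangle=1/\det(I-A)$. If $X$ is a perturbed Gaussian with matrix $S$, then
$$
\langle X\rangle=\frac1{\det(I-A)}\sum_{k\geq0}h^kf_k,
$$
where $f_0=1$ and $f_k$ is a polynomial over $\KK$ of degree at most $2k$ in the entries of $G$.
\end{lemma}

\begin{proof}
Insert the monomial basis between consecutive sites. Then $\langle\Gamma(S)\rangle$ becomes the sum, over all tuples $(m_e)$ of non-negative integers, of the coefficient of $\prod_ez_e^{m_e}$ in $\prod_e(\sum_fA_{ef}z_f)^{m_e}$. By MacMahon's master theorem this sum is $1/\det(I-A)$. The diagonal entries of $S$ only move forward along the line, so there are finitely many terms of each degree in the off-diagonal entries. The identity therefore holds for power series in the entries of $S-I$. Now differentiate it, using
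\begin{equation}\label{eq:deriv}
\frac{\partial}{\partial A_{ef}}\,\frac1{\det(I-A)}=\frac{g_{fe}}{\det(I-A)},\qquad
\frac{\partial g_{e'f'}}{\partial A_{ef}}=g_{e'e}\,g_{ff'} .
\end{equation}
This gives the second claim.
\end{proof}

The beads of Section \ref{sec:lce} have this form. First, $T^{\pm1/2}\sK^{\pm1}$ is a perturbed Gaussian with identity matrix. Next, by the definitions of $\sE$ and $\sF$, the coefficient of $z_1^az_2^{b+r}$ in $\sR^\sigma(z_1^{a+r}z_2^b)$ is
$$
(T/q)^{\sigma(a+b+1)/2}\,q^{-\sigma a(b+r/2)+r(b-a)/2}\,\frac{[a+r]!}{[a]!\,[r]!}\prod_{m=1}^r\big(1-T^\sigma q^{-\sigma(b+m)}\big).
$$
For $\sigma=-1$ we use here that the inverse of the sum in $\sR$ is $\sum_r(-1)^rv^{-r(r-1)/2}\sE^r\otimes\sF^r/[r]!$. Write this coefficient as
\begin{equation}\label{eq:weight}
T^{\sigma/2}\binom{a+r}{r}T^{\sigma(a+b)/2}(1-T^\sigma)^r\cdot\omega_\sigma(a,b,r).
\end{equation}
Apart from a quadratic multiple of $h$, the logarithm of $\omega_\sigma$ consists of sums over $m$ of $\pm\log([m]/m)$ and of
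$$
\log\Big(1+\frac{T^\sigma}{1-T^\sigma}\big(1-q^{-\sigma(b+m)}\big)\Big).
$$
So the coefficient of $h^k$ in $\log\omega_\sigma$ is a polynomial of degree at most $k+1$ in $a,b,r$, and it vanishes for $k=0$. Hence the coefficient of $h^k$ in $\omega_\sigma$ is a polynomial of degree at most $2k$, with coefficients in $\Q[(1-T)^{-1}]$.

The corresponding coefficient for $\Gamma(S)$, with $S$ upper triangular, is $\binom{a+r}{r}S_{11}^aS_{12}^rS_{22}^b$. Replacing $a,r,b$ in $\omega_\sigma$ by the Euler operators of these three entries shows that $T^{-\sigma/2}\sR^\sigma$ is a perturbed Gaussian, with $S_{11}=S_{22}=T^{\sigma/2}$ and $S_{12}=1-T^\sigma$.

\subsection{The first order term}

We return to the matrix $A$ of Section \ref{sec:rho}. A \emph{state} of $D$ puts $m_e\geq0$ particles on each strand $e$, and none on the first and last strands. At each crossing we require
$$
(m_i,m_j,m_{i^+},m_{j^+})=(a+r,\,b,\,a,\,b+r)
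$$
for some $a,b,r\geq0$. Every state satisfies
\begin{equation}\label{eq:conserve}
\sum_c\sigma(a-b)=0,\qquad\sum_cr(b-a)=0 .
\end{equation}
Indeed, any quantity attached to strands and vanishing on the two ends has the same sum over outgoing strands of crossings as over incoming ones. The second identity comes from the quantity $m_e^2$. The first comes from $m_e$ times the Alexander index of the region to the left of $e$, since this index is the same for $i$ and $j^+$, and is larger by $\sigma$ for $j$ and $i^+$.

For a polynomial $f$ in the numbers $a,b,r$ of all the crossings, put
$$
\EE[f]=\det(I-A)\sum_{\text{states}}f\cdot\prod_c\binom{a+r}{r}T^{\sigma a}(1-T^\sigma)^r .
$$
As in Lemma \ref{lem:wick}, $\EE[1]=1$, and $\EE[f]$ is computed by applying Euler operators $A_{ef}\,\partial/\partial A_{ef}$ to $1/\det(I-A)$. Expand the bead formula for $J(K)$ in the monomial basis. By \eqref{eq:weight} and the first identity in \eqref{eq:conserve},
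\begin{equation}\label{eq:statesum}
\Delta_K\,J(K)=\EE\Big[\prod_c\omega_\sigma(a,b,r)\prod_eq^{-\varphi_e(m_e+1/2)}\Big].
\end{equation}

Bosch \cite{Bos} proved the next result for the definition of $\rho_1$ through the universal invariant of \cite{BV21}. We verify it directly for \eqref{eq:rho}, which also fixes our signs.

\begin{prop}\label{prop:same}
The polynomial $\rho_1$ of Theorem \ref{thm:roz} is given by \eqref{eq:rho}.
\end{prop}

\begin{proof}
We compute the coefficient of $h$ in \eqref{eq:statesum}. Suppose $m$ and $m'$ count the particles making distinct steps $e\to f$ and $e'\to f'$. By \eqref{eq:deriv},
$$
\EE[m]=A_{ef}g_{fe},\qquad\EE[mm']=A_{ef}A_{e'f'}(g_{fe}g_{f'e'}+g_{fe'}g_{f'e}).
$$
For equal steps the last expression is $\EE[m(m-1)]$. In particular $\EE[m_e]=g_{ee}-1$, so the strand $e$ contributes $-\varphi_e(g_{ee}-\frac12)$.

Put $\tau=T^\sigma$. Up to terms whose sum vanishes by \eqref{eq:conserve}, the coefficient of $h$ in $\omega_\sigma$ is
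$$
\sigma\Big(-\frac12-b-ab-\frac{ar}2+\frac{\tau}{1-\tau}\Big(br+r+\frac{r(r-1)}2\Big)\Big).
$$
With $(\gamma_1,\gamma_2,\gamma_3,\gamma_4)=(g_{i^+,i},\,g_{j^+,j},\,g_{j^+,i},\,g_{i^+,j})$, its expectation is
$$
\sigma\Big(-\tfrac12-\gamma_2-\tau(\gamma_1\gamma_2+\gamma_3\gamma_4)-\tau(1-\tau)\gamma_1\gamma_3+2\tau\gamma_2\gamma_3+\tau\gamma_3+\tau(1-\tau)\gamma_3^2\Big).
$$
On the other hand, $G=I+AG=I+GA$ gives
\begin{align*}
g_{ji}&=\gamma_3,& g_{j,j^+}&=1+\gamma_2+(1-\tau)\gamma_3,\\
g_{ij}&=\tau\gamma_4+(1-\tau)\gamma_2,& g_{ii}&=1+\tau\gamma_1+(1-\tau)\gamma_3 .
\end{align*}
Substituting these into $R_1(c)$ yields the same expression.
\end{proof}

\subsection{A genus bound}

For $k=1$ the following bound is known without an additive constant \cite{Oht07,BV21}. The constant plays no role for us, and we do not try to optimize it.

\begin{prop}\label{prop:genus}
If $K$ has genus $g$, every exponent of $T$ in $\rho_k(K)$ has absolute value at most $k(2g+11)$.
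\end{prop}

\begin{proof}
We may assume $g\geq1$. Present a minimal Seifert surface as a disk with $2g$ bands. Replacing twists in the bands by curls, we arrange that its projection is an immersion whose only overlaps are squares, where one piece of band passes over another. Cut $K$ on the boundary of the disk next to the unbounded region, and make the diagram upright. Each square has four crossings and four \emph{short} strands, and we call all other strands \emph{long}.

The surface always lies on the same side of $K$. So there is a fixed sign $\sigma_0$ such that an over-strand always enters the lower band at a crossing of sign $\sigma_0$, and leaves it at one of sign $-\sigma_0$. Put $\zeta=1-T^{\sigma_0}$.

Fix a long strand $e$, and let $\xi_f=g_{ef}$. The equation $G=I+GA$ says that $\xi$ is $0$ on the first strand and satisfies
$$
\xi_{i^+}=T^\sigma\xi_i,\qquad\xi_{j^+}=\xi_j+(1-T^\sigma)\xi_i,
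$$
except that $1$ is added on $e$. We view $\xi$ as a function along $K$ which jumps by $1$ at an interior point of $e$. Orient each band, and define its \emph{flux} at a cross-section outside the squares to be the value of $\xi$ on its forward edge minus the value on its backward edge.

An over-strand arriving at a square with value $\xi_i$ adds $\zeta\xi_i$ to the first lower edge it meets and $-\zeta\xi_i$ to the second, and leaves with value $\xi_i$. Hence the values on the two lower edges change, in their directions of travel, by opposite amounts, equal to $\pm\zeta$ times the flux of the upper band. These edges run in opposite directions, so neither band changes its flux at the square. The flux is thus constant along each band, apart from a possible jump of $\pm1$ at $e$.

Let $\phi$ be the vector of the $2g$ fluxes at the starting ends of the bands. Following $K$ from its beginning, we see that every value of $\xi$ on a long strand is $\zeta$ times an integer linear form in $\phi$, plus an element of $\Z+\Z\zeta$. The linear form does not depend on $e$. In particular,
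$$
(I-\zeta X)\phi\in(\Z+\Z\zeta)^{2g}
$$
for an integer matrix $X$ independent of $e$. By Cramer's rule, $\det(I-\zeta X)\,g_{ef}$ is a polynomial in $\zeta$ of degree at most $2g+1$ whenever $e$ and $f$ are long.

Without the jump, the same computation naturally identifies the solutions of $\xi(I-A)=0$ in any $\Z[T^{\pm1}]$-module with those of $(I-\zeta X)\phi=0$. The two square systems therefore present the same module, and $\det(I-\zeta X)$ equals $\Delta_K$ up to a unit. So the exponents of $\Delta_K$ and of all $\Delta_Kg_{ef}$, for $e,f$ long, lie in a single interval of length $2g+1$.

A walk visits at most two short strands in a row. Using $G=I+AG=I+GA$ at most twice on each side, we can write any entry of $G$ as a combination of $1$ and entries with long indices, with coefficients whose exponents lie in $[-4,4]$. Hence the exponents of $\Delta_K$ and of all products $\Delta_KA_{ef}g_{e'f'}$ lie in a single interval of length $2g+11$.

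By \eqref{eq:statesum} and \eqref{eq:deriv}, $\rho_k(K)$ is a linear combination of products of $2k$ of these polynomials. The coefficients lie in $\Q[(1-T)^{-1}]$, so they are regular at $0$ and $\infty$. Thus $\rho_k(K)$ has breadth at most $2k(2g+11)$, and its symmetry finishes the proof.
\end{proof}

\section{Powers of full twists}\label{sec:twist}

\subsection{The twist operator}

Choose an upright diagram of $K$ in which the strands through $U$ run vertically through a box. Let $\epsilon_i=1$ if the $i$th of them points up and $\epsilon_i=-1$ otherwise. We may assume $\sum\epsilon_i=\ell$. Let $\cW$ be the tensor product of $n$ algebras, the $i$th being $W$ if $\epsilon_i=1$ and the opposite algebra $W^{\mathrm{op}}$ if $\epsilon_i=-1$. This is again a Weyl algebra, with $[\partial_i,z_j]=\epsilon_i\delta_{ij}$.

For $X=X_1\otimes\dots\otimes X_n\in\cW$, put the extra bead $X_i$ on the $i$th strand in the box and evaluate as in Section \ref{sec:lce}. This defines a linear map
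$$
\Phi\colon\cW\to\Q[[x,h]],\qquad\Phi(1)=J(K).
$$
By our use of opposite algebras, $\Phi$ of a product is computed by stacking its factors in successive rows of the box, with the rightmost factor at the bottom.

Let $\bE,\bF,\bK\in\cW[[x,h]]$ be the iterated coproducts of $\sE,\sF,\sK$, with the antipode applied in the factors where $\epsilon_i=-1$. They satisfy the same relations as $\sE,\sF,\sK$. Put
$$
\bM=\sum_i\epsilon_iN_i,\qquad\bN=\bM+\frac{\ell-1}2,
$$
so that $v\bK=T^{-\ell/2}q^{\bN}$. An element $X$ has \emph{weight} $m$ if $[\bM,X]=mX$. Each $z_i$ has weight $1$ and each $\partial_i$ has weight $-1$, so $\bF$ and $\bE$ have weights $1$ and $-1$. The Casimir element $(v-v^{-1})\bF\bE+v\bK+v^{-1}\bK^{-1}$ is
\begin{equation}\label{eq:casimir}
C=2\cosh(\ell x/2-h\bN)-2\sinh(h/2)\,\bF\bE,
\end{equation}
and it commutes with $\bE$, $\bF$ and $\bM$.

Let $\lambda(c)=c-c^2/12+\cdots$ be the power series with $\lambda(2\cosh\xi-2)=\xi^2$. Define
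\begin{equation}\label{eq:Lambda}
\Lambda=\frac1h\Big(\frac{\ell^2x^2}4-\lambda(C-2)\Big)-h\,\frac{\ell^2-1}4 .
\end{equation}
Since $C-2\in(x,h)^2$ and $C\equiv2\cosh(\ell x/2)$ modulo $h$, the element $\Lambda$ lies in the ideal $(x,h)$ of $\cW[[x,h]]$.

\begin{prop}\label{prop:twist}
For all $t\in\Z$ we have $J(K_t)=\Phi(e^{t\Lambda})$.
\end{prop}

\begin{proof}
It suffices to check this at $x=\alpha h$. There all beads can be taken to preserve $V_\alpha$, and $W^{\mathrm{op}}$-factors act on $V_\alpha^*$ by transposition. So $\Phi(e^{t\Lambda})$ is the Reshetikhin--Turaev invariant of the diagram with the box replaced by a coupon, corrected for the writhe outside the box. The coupon is the action of $e^{t\Lambda}$ on a tensor product of copies of $V_\alpha$ and $V_\alpha^*$.

On an irreducible summand of dimension $\mu$, the element $C$ acts by $2\cosh(h\mu/2)$. So $e^\Lambda$ acts by
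$$
q^{-(\mu^2-1)/4}\cdot q^{\ell^2(\alpha^2-1)/4}.
$$
The first factor is the action of a framed full twist of the whole bundle of strands. Such a twist raises the framing of the knot by $\ell^2$, and the second factor cancels this change.
\end{proof}

\subsection{Normal forms}

Filter $\cW_\KK=\KK\otimes\cW$ by total degree in the $z_i$ and $\partial_i$. Let $\cB^j\subset\cW_\KK[[h]]$ consist of the series whose $h^k$ coefficient has degree at most $2k+j$ for every $k$. Then
$$
\cB^i\cB^j\subset\cB^{i+j},\qquad[\cB^i,\cB^j]\subset\cB^{i+j-2}.
$$
Both $\bE$ and $\bF$ lie in $\cB^1$, since each is a sum of generators times power series in $h$ and the $hN_i$. Modulo $h$, $\bE$ is a combination of the $\partial_i$, and $\bF$ is $T^{-1/2}-T^{1/2}$ times a combination of the $z_i$. In both combinations the coefficients are signed powers of $T^{1/2}$.

Call $u\in1+h\cW_\KK[[h]]$ \emph{admissible} if it has weight zero and its $h^k$ coefficient has degree at most $4k$. Admissible elements form a group. The next lemma is a version of the formal Darboux theorem with degree bounds, and is proved in Section \ref{sec:lemma}.

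\begin{lemma}\label{lem:darboux}
Let $\tilde P,\tilde Q\in\cB^1$ have weights $-1$ and $1$, and suppose their reductions $P,Q$ modulo $h$ are nonzero. Then there are admissible $u,u'$ with $\tilde P=uPu^{-1}$ and $\tilde Q=u'Qu'^{-1}$. If $[\tilde P,\tilde Q]=1$, we can take $u=u'$.
\end{lemma}

After these conjugations we will need to evaluate $\Phi$ on only one kind of element.

\begin{lemma}\label{lem:block}
Let $P=\sum\pi_i\partial_i$ and $Q=\sum\chi_iz_i$ have coefficients in $\KK\cap\Q[[x]]$, and let $u_1,u_2,u_3$ be admissible. Then
$$
\Phi\Big(u_3\,Y^{\bM}\sum_{j\geq0}\frac{s^j}{j!}\,Q^ju_2P^j\,u_1\Big)=\sum_{k\geq0}h^k\frac{b_k}{\Xi^{2k+1}},
$$
where $\Xi,b_k\in\KK[Y^{\pm1},s]$, $b_0=1$, $\deg_s\Xi\leq1$ and $\deg_sb_k\leq2k$. If $\ell=0$ and $[P,Q]=0$, then $\partial_s\Xi$ involves only the powers $Y^j$ with $|j|<n/2$.
\end{lemma}

\begin{proof}
Use six rows of sites in the box, for $u_1,P,u_2,Q,Y^{\bM},u_3$ from bottom to top. The $h^k$ coefficient of an admissible element is a combination of normally ordered products of at most $2k$ terms $z_j\partial_i$. So each $u_i$ is a perturbed Gaussian with identity matrix. The element $Y^{\bM}$ is $\Gamma$ of the diagonal matrix $(Y^{\epsilon_i})$. The rows of $P$ and $Q$ together carry $\Gamma(S)$, where $S-I$ has the entry $s\pi_i\chi_j$ from the $i$th site of the $P$ row to the $j$th site of the $Q$ row, and no others.

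Together with the beads outside the box, we obtain a perturbed Gaussian multiplied by a power of $T^{1/2}$. Apply Lemma \ref{lem:wick}, and let $\Xi$ be $\det(I-A)$ divided by this power. The variable $s$ enters $A$ only as the coefficient of a matrix of rank at most one, so every minor of $I-A$ has degree at most one in $s$. This proves the first assertion.

For the second, regard the columns of $I-A$ as linear forms in unknowns $\xi_e$, one for each strand. Let $\xi^-$ be the vector of unknowns just below the $P$ row, and $\xi^+$ the vector just above the $Y^{\bM}$ row. Use the forms for the strands leaving the sites of $P$, $u_2$ and $Q$ to eliminate, in turn, the unknowns just above these three rows. All pivots are $\pm1$. The forms for the $Y^{\bM}$ row become the entries of
$$
\xi^+-Y\xi^-(I+s\Pi),\qquad\Pi_{ij}=\pi_i\epsilon_j\chi_j,
$$
multiplied by $-Y^{-1}$ on each of the $n/2$ downward strands. No other remaining form involves $Y$ or $s$. So $Y^{n/2}\Xi$ is a polynomial of degree at most $n$ in $Y$, and its constant term is independent of $s$. Its $Y^n$ coefficient depends on $s$ only through the factor $\det(I+s\Pi)=1+s[P,Q]=1$.
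\end{proof}

\section{Families with nonzero winding number}\label{sec:nonzero}

In this section $\ell>0$. The series $2\cosh(\ell x/2-\xi)-2\cosh(\ell x/2)\in\KK[[\xi]]$ then has a nonzero linear term, so it has a compositional inverse. By \eqref{eq:casimir}, $C-2\cosh(\ell x/2)$ lies in $h\cB^2$, which is closed under multiplication. Substituting it into the inverse series, we obtain $\kappa\in\cB^2$ with
\begin{equation}\label{eq:kappa}
C=2\cosh(\ell x/2-h\kappa).
\end{equation}
Like $C$, the element $\kappa$ commutes with $\bE$, $\bF$ and $\bM$. By \eqref{eq:Lambda},
\begin{equation}\label{eq:quadratic}
\Lambda=\ell x\kappa-h\Big(\kappa^2+\frac{\ell^2-1}4\Big).
\end{equation}

\begin{lemma}\label{lem:kappa}
There are $P,Q$ as in Lemma \ref{lem:block} with $[P,Q]=1$, and an admissible $u$, such that
$$
\kappa=u\,(\bN-QP)\,u^{-1}.
$$
\end{lemma}

\begin{proof}
Put $d=\bN-\kappa$. Comparing \eqref{eq:casimir} with \eqref{eq:kappa} gives
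$$
\bF\bE=-2\sinh\Big(\frac{\ell x-h(\bN+\kappa)}2\Big)\frac{\sinh(hd/2)}{\sinh(h/2)}=\eta\,d,
$$
where $\eta$ is a power series over $\KK$ in the commuting elements $h$, $h\bN$ and $h\kappa$. Its constant term is $T^{-\ell/2}-T^{\ell/2}\neq0$, so $\eta$ is a unit of $\cB^0$ of weight zero.

Let $\tilde Q=\eta^{-1}\bF\in\cB^1$, so that $\tilde Q\bE=d$. Since $\bE$ has weight $-1$ and commutes with $\kappa$,
$$
(\bE\tilde Q)\bE=\bE d=(d+1)\bE .
$$
The ring $\cW_\KK[[h]]$ has no zero divisors. Hence $\bE\tilde Q=d+1$, that is, $[\bE,\tilde Q]=1$.

Let $P$ and $Q$ be the reductions of $\bE$ and $\tilde Q$ modulo $h$. Their coefficients are regular at $x=0$, because $(T^{-1/2}-T^{1/2})/(T^{-\ell/2}-T^{\ell/2})$ is. Lemma \ref{lem:darboux} gives an admissible $u$ with $d=uQPu^{-1}$. Finally, $u$ commutes with $\bN$ because it has weight zero.
\end{proof}

Let $\cL=(Y\partial_Y)^2+(\ell^2-1)/4$.

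\begin{prop}\label{prop:heat}
There are $B_k\in\KK[Y^{\pm1}]$, with $B_0=1$, such that for all $t\in\Z$,
$$
J(K_t)=\Big[e^{-th\cL}\sum_{k\geq0}h^k\frac{B_k}{\Psi^{2k+1}}\Big]_{Y=T^{\ell t}} .
$$
\end{prop}

\begin{proof}
The reduction of $\kappa$ modulo $h$ is regular at $x=0$. So, modulo any power of $h$, the powers of $\kappa$ have poles of bounded order in $x$, and $e^{y\kappa}$ lies in the ring of Section \ref{sec:pg}. Since $[P,Q]=1$, we have $Q^jP^j/j!=\binom{QP}{j}$. The binomial theorem and Lemma \ref{lem:kappa} give
$$
e^{y\kappa}=Y^{(\ell-1)/2}\,u\,Y^{\bM}\sum_{j\geq0}\frac{(Y^{-1}-1)^j}{j!}\,Q^jP^j\,u^{-1}.
$$
Apply Lemma \ref{lem:block} with $s=Y^{-1}-1$, and put $\tilde\Psi=Y^{(1-\ell)/2}\,\Xi|_{s=Y^{-1}-1}$. We obtain
$$
\Phi(e^{y\kappa})=\sum_kh^kB_k/\tilde\Psi^{2k+1},\qquad B_k\in\KK[Y^{\pm1}],\quad B_0=1 .
$$
Since $Y\partial_Y=\partial_y$, equation \eqref{eq:quadratic} says that $e^{t\Lambda}$ is the value of $e^{-th\cL}e^{y\kappa}$ at $y=\ell tx$. Both $\cL$ and this substitution commute with $\Phi$. Proposition \ref{prop:twist} therefore gives the desired formula, with $\tilde\Psi$ in place of $\Psi$.

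Setting $h=0$ and using \eqref{eq:torres}, we find $\tilde\Psi(T,T^{\ell t})=\Delta_{K_t}=\Psi(T,T^{\ell t})$ for all $t$. Two Laurent polynomials in $Y^{1/2}$ over $\KK$ which agree at infinitely many points are equal, so $\tilde\Psi=\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
The coefficient of $h^k$ in Proposition \ref{prop:heat} gives $\rho_k(K_t)=\sum_jt^jB_{k,j}(T,T^{\ell t})$, where
$$
B_{k,j}=\frac{(-1)^j}{j!}\,\Psi^{2k+1}\,\cL^j\Big(\frac{B_{k-j}}{\Psi^{2(k-j)+1}}\Big).
$$
Each application of $\cL$ raises the power of $\Psi$ in the denominator by two, so $B_{k,j}\in\KK[Y^{\pm1}]$. We have $\KK=\Q(T)\oplus T^{1/2}\Q(T)$ and $\rho_k(K_t)\in\Q(T)$, so we may project all coefficients to $\Q(T)$. This does not change $B_{k,k}$, which has the stated form.

To bound the exponents, collect powers of $Y$ and write
\begin{equation}\label{eq:blocks}
\rho_k(K_t)=\sum_mc_m(t)\,T^{m\ell t},\qquad c_m\in\Q(T)[t].
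\end{equation}
If $c_m\neq0$, the orders of $c_m(t)$ at $T=0$ and $T=\infty$ are independent of $t$ for large $t$. So if $m$ is the least index with $c_m\neq0$, the lowest exponent of $\rho_k(K_t)$ is $m\ell t+O(1)$. By Proposition \ref{prop:genus} and Lemma \ref{lem:growth}, that exponent is at least $-k\ell\nu t-O(1)$. Hence $m\geq-k\nu$. In the same way, the greatest index is at most $k\nu$.

It follows that $T^{k\ell\nu t}\rho_k(K_t)-c_{-k\nu}(t)$ tends to zero. The polynomial $c_{-k\nu}$ has degree at most $k$ in $t$. Its $k$th difference is therefore constant, equal to $k!$ times the coefficient of $Y^{-k\nu}$ in $B_{k,k}$.

To find this coefficient, suppose $\Psi=\psi Y^{-e/2}+\cdots$, where the dots stand for higher powers of $Y$ and $\psi$ may be zero. The polynomials $F_m=\Psi^{m+1}(Y\partial_Y)^m\Psi^{-1}$ satisfy $F_{m+1}=F_m'\Psi-(m+1)F_m\Psi'$. By induction $F_m=(e\psi/2)^mY^{-me/2}+\cdots$, and so
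\begin{equation}\label{eq:lowest}
k!\,B_{k,k}=\Big(-\frac{e^2+\ell^2-1}4\,\psi^2\Big)^kY^{-ke}+\cdots .
\end{equation}
Taking $e=\nu$ and $\psi=\Delta_\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:same}, this is the case $k=1$ of what we have just proved, since $\Psi^3(1/\Psi)''=2(\Psi')^2-\Psi\Psi''$.
\end{proof}

\begin{rmk}\label{rmk:degenerate}
Formula \eqref{eq:main} also describes the families with $\delta<\nu$, for which the limit \eqref{eq:rate} is zero. By \eqref{eq:lowest} with $e=\delta$, the term linear in $t$ vanishes exactly when $\delta=0$. In that case $\ell=1$, the Alexander polynomial is constant on the family, and $\rho_1(K_t)=B(T,T^t)$. If $\delta>0$, let $-e$ be the least exponent of $Y$ in \eqref{eq:main}, so that $\delta\leq e\leq\nu$. If $e=\delta$, then \eqref{eq:rate} holds with $\delta$ in place of $\nu$ throughout, and the limit is nonzero. If $e>\delta$, then $T^{\ell et}\rho_1(K_t)$ itself converges to a nonzero rational function.
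\end{rmk}

\section{Families with winding number zero}\label{sec:zero}

When $\ell=0$, equation \eqref{eq:kappa} cannot be solved as above. We instead let the Casimir element act as a differential operator on the generating function
$$
\cG(s,y)=Y^{\bM}\sum_{j\geq0}\frac{s^j}{j!}\,\bF^j\bE^j .
$$
Since $\bF\in(x,h)$, this lies in $\cW[s][[x,y,h]]$.

\begin{lemma}\label{lem:toda}
Suppose $\ell=0$, and put $\vartheta=\partial_y-s\partial_s$. Then
$$
\Lambda\,\cG=\Big(\partial_s+\sum_{j\geq1}h^j\Lambda_j(\vartheta,\partial_s)\Big)\cG,
$$
where $\Lambda_j$ is a noncommutative polynomial over $\Q$ of degree at most $j+1$, and $\Lambda_1=\vartheta-\vartheta^2+\frac1{12}\partial_s^2$.
\end{lemma}

\begin{proof}
In each term of $C\cG$, move $C$ between $\bF^j$ and $\bE^j$. Inserting $\bF\bE$ there has the same effect on $\cG$ as applying $\partial_s$. Since $\bF^j\bM=(\bM-j)\bF^j$, inserting a power of $\bM$ has the same effect as applying that power of $\vartheta$. By \eqref{eq:casimir}, $C\cG=\hat C\cG$ for the Toda-type operator
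$$
\hat C=2\cosh\big(h(\vartheta-\tfrac12)\big)-2\sinh(h/2)\,\partial_s .
$$
Multiplication by $C$ commutes with $\hat C$, so $C^m\cG=\hat C^m\cG$ for all $m$. Thus $\Lambda$ acts on $\cG$ as $h/4-\lambda(\hat C-2)/h$. The $h^m$ coefficient of $\hat C-2$ has degree at most $m$, and $\hat C-2=-h\partial_s+h^2(\vartheta-\frac12)^2+O(h^3)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
By Lemma \ref{lem:darboux} we can write $\bE=uPu^{-1}$ and $\bF=u'Qu'^{-1}$. Here $[P,Q]=0$, because $\bK\equiv1$ modulo $h$. Then $\cG$ has the form considered in Lemma \ref{lem:block}, with $(u_1,u_2,u_3)=(u^{-1},u'^{-1}u,u')$. So $\Phi(\cG)=\sum h^kb_k/\Xi^{2k+1}$. Treat $t$ as a variable and define
$$
Z=\sum_kh^kZ_k=\Phi\big(e^{t\Lambda}\,\cG(s-t,y)\big)\in\Q[s,t][[x,y,h]].
$$
Since $\cG(0,0)=1$, Proposition \ref{prop:twist} shows that $J(K_t)$ is the value of $Z$ at $s=t$, $y=0$. By Lemma \ref{lem:toda},
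\begin{equation}\label{eq:ode}
\partial_tZ_k=\sum_{j=1}^k\Lambda_j\big(\partial_y-(s-t)\partial_s,\ \partial_s\big)Z_{k-j},\qquad Z_k|_{t=0}=\frac{b_k}{\Xi^{2k+1}} .
\end{equation}
In particular $Z_0=1/\Xi$, so $\Xi$ equals $\Delta_{K_t}$ at $s=t$, $Y=1$.

Let $\cV_{m,e}$ be the space of fractions $b/\Xi^{m+1}$, where $b\in\KK[Y^{\pm1},s,t]$ has total degree at most $m+e$ in $s$ and $t$. Recall that $\Xi$ is independent of $t$ and has degree at most one in $s$. Hence these spaces increase with $m$ and $e$, and each of $\partial_y$, $\partial_s$, $s\partial_s$, $t\partial_s$ maps $\cV_{m,e}$ to $\cV_{m+1,e}$. Integration in $t$ maps $\cV_{m,e}$ to $\cV_{m,e+1}$.

We claim that $Z_k\in\cV_{2k,k}$. The initial value in \eqref{eq:ode} lies in $\cV_{2k,0}$. Since $\deg\Lambda_j\leq j+1\leq2j$, induction shows that the $j$th term of the sum lies in $\cV_{2k,k-j}$. Integrating proves the claim. Setting $s=t$ and $Y=1$, we conclude that $\rho_k(K_t)$ is a polynomial in $t$ of degree at most $3k$. Its values at integers lie in $\Q[T^{\pm1}]$, so its coefficients do too.

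For $k=1$, integrating \eqref{eq:ode} shows that $Z_1$ agrees at $s=t$ with
$$
\frac{b_1}{\Xi^3}+\Big(-t(\partial_y^2-\partial_y)+t^2(\partial_y-1)\partial_s-\Big(\frac{t^3}3-\frac t{12}\Big)\partial_s^2\Big)\frac1\Xi .
$$
Put $\beta=\partial_s\Xi\in\KK[Y^{\pm1}]$, multiply by $\Xi^3$, and set $s=t$. The term $b_1$ has degree at most two. The three terms of the operator contribute $\beta\beta''-2(\beta')^2-\beta\beta'$, then $\beta\beta'+\beta^2$, and then $-\frac23\beta^2$ to the coefficient of $t^3$. That coefficient of $\rho_1(K_t)$ is therefore
\begin{equation}\label{eq:cubic}
\Big[\beta\beta''-2(\beta')^2+\tfrac13\beta^2\Big]_{Y=1}.
\end{equation}
We have $\beta|_{Y=1}=\Delta_{K_1}-\Delta_{K_0}$. If $n=2$, then $\beta$ is independent of $Y$ by Lemma \ref{lem:block}, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:distinct}]
Suppose $\ell>0$ and some $c_m$ with $m\neq0$ in \eqref{eq:blocks} is nonzero. Then the lowest or the highest exponent of $\rho_k(K_t)$ is eventually a non-constant linear function of $t$, so the second alternative holds. By \eqref{eq:lowest} with $e=\delta$, this happens whenever $\delta>0$. That includes the cases listed in the corollary.

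In every other case $\rho_k(K_t)$ is a polynomial in $t$, by \eqref{eq:blocks} or Theorem \ref{thm:zero}. If it is not constant, the coefficient of some power of $T$ is a non-constant element of $\Q[t]$, and so is eventually strictly monotone.
\end{proof}

\section{Proof of Lemma \ref{lem:darboux}}\label{sec:lemma}

Suppose first that $[\tilde P,\tilde Q]=1$, so that $[P,Q]=1$. Let $\mathcal Z\subset\cW_\KK$ be the subalgebra generated by the linear elements which commute with $P$ and $Q$. The span of the $z_i$ and $\partial_i$ is the direct sum of $\KK P+\KK Q$ and its symplectic complement. Hence every element of $\cW_\KK$ is uniquely a sum of terms $Q^aP^bX_{ab}$ with $X_{ab}\in\mathcal Z$, and its degree is the maximum of $a+b+\deg X_{ab}$. In these coordinates,
$$
[X,Q]=\frac{\partial X}{\partial P},\qquad[X,P]=-\frac{\partial X}{\partial Q}.
$$

We remove the higher terms of $\tilde P$ and $\tilde Q$ one order at a time. Assume that for some $k\geq1$,
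$$
\tilde P=P+h^kP_k+O(h^{k+1}),\qquad\tilde Q=Q+h^kQ_k+O(h^{k+1}).
$$
Then $P_k$ and $Q_k$ have degree at most $2k+1$. The coefficient of $h^k$ in $[\tilde P,\tilde Q]=1$ gives $\partial P_k/\partial P+\partial Q_k/\partial Q=0$. By the Poincar\'e lemma for polynomials, there is an $X$ of degree at most $2k+2$ with
$$
\frac{\partial X}{\partial Q}=P_k,\qquad\frac{\partial X}{\partial P}=-Q_k .
$$
Since $P_k$ and $Q_k$ have weights $-1$ and $1$, we may replace $X$ by its component of weight zero.

The element $\exp(h^kX)$ is admissible, because $2k+2\leq4k$. Conjugation by it preserves weights and commutators, and it preserves $\cB^1$ because $h^kX\in\cB^2$. It changes $P_k$ to $P_k+[X,P]=0$ and $Q_k$ to $Q_k+[X,Q]=0$. We may therefore continue with $k+1$. The product of all these exponentials converges $h$-adically to an admissible element, whose inverse is the required $u$.

In general we treat $\tilde P$ and $\tilde Q$ separately. Since $P\neq0$, there is a linear combination $Q_*$ of the $z_i$ with $[P,Q_*]=1$. Repeat the argument in the coordinates $P,Q_*$. At each step only the equation $\partial X/\partial Q_*=P_k$ must be solved, and this needs no compatibility condition. This produces $u$, and the same argument for $\tilde Q$ produces $u'$.\qed

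\end{document}
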